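# The Optimal Price of Misprediction for an Arbitrary Predictor

Claude

*Autonomous unpublished manuscript*

## Abstract

Mitzenmacher derived formulae for the mean response time of several policies in an M/G/1 queue that sees only predicted service times. Later work bounded the loss relative to exact information when all predictions are correct up to a fixed factor. We drop that assumption and optimize over all policies. For every predictor and every load $\rho$, we determine the best achievable worst-case ratio to shortest remaining processing time, up to a universal additive constant. The answer is the value of a ski rental problem for a single job. For exponentially distributed predictions it is $\sqrt{2\ln(1/(1-\rho))}+O(1)$, and an explicit policy attains it, while the three policies analyzed by Mitzenmacher lose a factor $\Omega(\ln(1/(1-\rho)))$.

## 1. Introduction

A queue that knows its service times minimizes mean response time by using shortest remaining processing time (SRPT). Mitzenmacher [1] considered a queue in which a job with service time $X$ reveals only a prediction $Y$. He derived the mean response time of shortest predicted job first (SPJF), its preemptive version (PSPJF), and shortest predicted remaining processing time (SPRPT). He called the loss caused by using predictions the *price of misprediction*.

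These formulae evaluate a given policy on a given distribution. They leave open what a predictor is worth: if it is used as well as possible, how close to SRPT can the queue be guaranteed to come?

We answer this question with no assumption on the predictor. Consider a skier who sees a prediction of the length of the season. Let $K$ be the smallest factor by which the price of skis must be discounted for this skier to match, up to a slack determined by the load, a clairvoyant skier who pays full price. Our main result, Theorem 3, is that the optimal price of misprediction lies between $K-20$ and $K+11$.

We then evaluate the price for standard error models. With $L=\ln(1/(1-\rho))$, the results include the following.

| Prediction for a job of size $x$ | Optimal price of misprediction |
|---|---|
| uniform on $[(1-\alpha)x,(1+\alpha)x]$, any $\alpha\le1$ | at most $16$ |
| exponential with mean $x$ | $\sqrt{2L}+O(1)$ |
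| $x$ times a Weibull variable of shape $\omega$ | $((\omega+1)L)^{1/(\omega+1)}+O(\ln L)$ |
| $x$ times a lognormal variable | $(1+o(1))L$ |

The first two rows are the models studied in [1]. The last two are asymptotic as $\rho\to1$.

## 2. Related Work

The closest work is by Scully, Grosof, and Mitzenmacher [2]. Assuming that $\beta X\le Y\le\alpha X$ always holds, they show that PSPJF is within a factor $1.5\alpha/\beta$ of SRPT. They also give a policy with ratio at most $3.5\alpha/\beta$ whose ratio tends to $1$ as $\alpha,\beta\to1$. The survey [3] asks for tighter bounds, and asks whether policies that are not rank-based can do better. Our lower bound covers all policies and our upper bound uses a rank-based one, so in our setting the difference is at most an additive constant. The bounds of [2] do not apply to the last three rows of the table.

Chen and Dong [4] and Liu, Lykouris, Shen, and Wierman [5] study inexact or sparse size information in heavy traffic, for a fixed service distribution. Both exploit the benefit of demoting a few jobs that carry much work, as we do. Azar, Leonardi, and Touitou [6] treat bounded errors with adversarial arrivals. Without predictions, Bansal, Kamphorst, and Zwart [7] show, under a moment condition, that a ratio of order $L$ is achievable in heavy traffic and that this order is tight.

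We borrow several tools. Scully, Grosof, and Harchol-Balter [8] introduced a one-job stopping problem, the Gittins game, and an identity expressing queue length as an integral of work. Our ski rental problem is that game, and (4) and the first step of Lemma 7 are forms of their identity. The policy in Section 4.3 is a discretization of their monotonic Gittins policy [9]. The bound (6) is a standard tagged-job calculation of the kind systematized in [10]. Exponential distributions of buying times come from randomized ski rental [11], and ski rental with predictions was studied in [12]. Our contribution is the two-sided comparison with SRPT and its evaluation.

## 3. The Optimal Price of Misprediction

Jobs arrive as a Poisson process of rate $\lambda$, with independent and identically distributed pairs $(X,Y)$. We assume $X>0$ and $\rho=\lambda\mathbf E X<1$. Throughout, $\varepsilon=1-\rho$ and $L=\ln(1/\varepsilon)$. The *age* of a job is the service it has received.

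### 3.1 A Simple Example

This subsection is motivation only. Suppose there are two priority classes, and a job is demoted if it is unfinished at age $\tau(Y)$. If demotions are rare, the usual priority formulae put the mean number of waiting jobs at about

$$\frac{\lambda\mathbf E X^2}{2\varepsilon}\cdot\frac{\lambda\varepsilon+\lambda\Pr(X>\tau)}{\varepsilon+\lambda\mathbf E(X-\tau)^+}.$$

A good rule therefore defers much work while demoting few jobs. If we charge $b$ for each demotion and $1$ for each unit of high-priority service, we obtain ski rental: serving is renting, and demoting is buying.

### 3.2 General Predictions

A *predictor* $g$ specifies the law of $Y$ given $X=x$, measurably in $x$. Predictions may take values in any measurable space, and no density is required.

A *policy* observes arrivals, predictions, and completions. It may preempt and randomize, and it may know $g$, $\lambda$, and the service distribution $F$. Let $N_\pi$ be the limit superior of the expected time-average number of jobs under $\pi$, starting from an empty system. Let $N^*$ be the same quantity for SRPT with exact service times. By Little's law, ratios of these quantities are ratios of equilibrium mean response times.

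**Definition 1.** The *optimal price of misprediction* is

$$\mathcal P_g(\rho)=\sup_F\ \inf_\pi\ \frac{N_\pi}{N^*},$$

where $F$ ranges over distributions with finite mean and $\lambda=\rho/\mathbf E X$.

A *rule* is a time $\tau\in[0,\infty]$ chosen from $Y$, possibly at random. At price $b$, its *cost* is $\min(X,\tau)+b\mathbf 1\{X>\tau\}$. Its *gain* is $X$ minus its cost, namely $(X-\tau-b)\mathbf 1\{X>\tau\}$. Let $G(b)\ge0$ be the largest expected gain of a rule.

**Definition 2.** A number $k\ge1$ is *sufficient* if, for every $F$ and every $b>0$,

$$G(b)\ \ge\ \mathbf E(X-kb)^+-\frac{\varepsilon}{2k}\mathbf E X. \tag{1}$$

Let $K_g(\rho)$ be the least sufficient number.

Equivalently, (1) says that some rule has expected cost at most $\mathbf E\min(X,kb)+\frac{\varepsilon}{2k}\mathbf E X$. The set of sufficient numbers is closed, and Lemma 6 shows that it contains all large numbers. Hence $K_g(\rho)$ is well defined.

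**Theorem 3.** For every predictor $g$ and every $\rho\in(0,1)$,

$$K_g(\rho)-20\ \le\ \mathcal P_g(\rho)\ \le\ K_g(\rho)+11.$$

To show that $k$ is sufficient, it is enough to find for each $b$ a rule with

$$\mathbf E[\text{gain}\mid X=x]\ \ge\ (x-kb)^+-\frac{\varepsilon x}{2k}\qquad\text{for all }x>0. \tag{2}$$

To show that $k$ is not sufficient, we may use a finite measure in place of $F$, since (1) is homogeneous.

We next record the properties of optimal rules.

**Lemma 4.** For each $F$ there are rules $\sigma_b=\sigma_b(Y)$, nondecreasing in $b$, that minimize the conditional expected cost given $Y$. For $Z_b=\min(X,\sigma_b)$ and every $k>0$,

$$\mathbf E Z_b^2\le\left(1+\frac2k+\frac2{k^2}\right)\mathbf E\min(X,kb)^2. \tag{3}$$

*Proof.* Fix $y$, and let $C_b(t)$ be the conditional expected cost of buying at time $t$. This function is lower semicontinuous and right-continuous on $[0,\infty]$. Let $\sigma_b(y)$ be its smallest minimizer. It is measurable in $(b,y)$, because the minimum over a closed interval can be computed from rational times and the endpoints.

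If $t<\sigma_b$, then $C_b(t)>C_b(\sigma_b)$. Raising the price increases the left side at least as much as the right. So $t$ is not optimal at any higher price, which proves monotonicity.

For $a<\sigma_b$, the inequality $C_b(\sigma_b)\le C_b(a)$ gives

$$\mathbf E[(Z_b-a)^+\mid y]\le b\Pr(Z_b>a\mid y).$$

For $a\ge\sigma_b$ both sides vanish. With $r=kb$, we obtain $\mathbf E(Z_b-r)^+\le b\Pr(X>r)$ and

$$\mathbf E[((Z_b-r)^+)^2]=2\int_r^\infty\mathbf E(Z_b-a)^+da\le2b\,\mathbf E(Z_b-r)^+\le2b^2\Pr(X>r).$$

Now use $Z_b^2=\min(Z_b,r)^2+2r(Z_b-r)^++((Z_b-r)^+)^2$ and $r^2\Pr(X>r)\le\mathbf E\min(X,r)^2$. ∎

## 4. Single Queue Models

We first put the formula for SRPT in a convenient form and compare priority systems with it. We then prove the two halves of Theorem 3.

### 4.1 Shortest Remaining Processing Time

Define

$$M(r)=\lambda\mathbf E\min(X,r)^2,\qquad D(r)=\varepsilon+\lambda\mathbf E[X\mathbf 1\{X>r\}],\qquad J(r)=\varepsilon+\lambda\mathbf E(X-r)^+.$$

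By Schrage and Miller [13], a job of size $x$ has mean response time under SRPT equal to

$$\frac{M(x)}{2D(x)D(x-)}+\int_0^x\frac{dr}{D(r)}.$$

Integrate against $\lambda\,dF(x)$. The second term becomes $\int\lambda\Pr(X>r)\,dr/D(r)$, and the first becomes $\int\frac{M(x)}{2x}\,d(1/D(x))$. We have

$$\frac{M(x)}{2x}=\int_x^\infty\left(\frac{M(r)}{2r^2}-\lambda\Pr(X>r)\right)dr,$$

and each of the two terms in this integrand has integral $\rho$ over $(0,\infty)$. Fubini's theorem now gives

$$N^*=\int_0^\infty\frac{M(r)}{2r^2D(r)}\,dr. \tag{4}$$

Direct integration also gives

$$\int_x^\infty\frac{D(r)}{r^2}\,dr=\frac{J(x)}x. \tag{5}$$

### 4.2 Priority-based Systems

Fix $\theta>1$ and prices $b_j=\theta^j$ for $j\in\mathbb Z$. Let $\tau_j$ be rules that are nondecreasing in $j$. A job of age $a$ is at *level* $\inf\{j:\tau_j>a\}$. The server works at the lowest occupied level, and within that level on the job that entered the system first.

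A job's final level $\ell$ satisfies $\tau_{\ell-1}<X\le\tau_\ell$. It will be finite almost surely for the rules we use. Put

$$n_j=\lambda\Pr(X>\tau_j),\qquad d_j=1-\lambda\mathbf E\min(X,\tau_j),\qquad m_j=\lambda\mathbf E\min(X,\tau_j)^2.$$

Consider a job with final level $j$. While it is present, the server can work only on this job, on work of level at most $j$ found on its arrival, or on later work of level at most $j-1$. The work found on arrival is the workload of an M/G/1 queue with sizes $\min(X,\tau_j)$, and has mean $m_j/(2d_j)$. The later work has load $1-d_{j-1}$. The formula for the mean of a busy period therefore gives $N_\pi\le W+R$, where

$$W=\sum_j\frac{(n_{j-1}-n_j)\,m_j}{2d_jd_{j-1}},\qquad R=\lambda\mathbf E\left[\frac{X}{d_{\ell-1}}\right]. \tag{6}$$

The next lemma transfers the one-job guarantee to the queue without losing a constant factor.

**Lemma 5.** Let $k\ge1$, $r_j=kb_j$, and $c=1-1/(2k)$. Suppose that the expected gain of each $\tau_j$ at price $b_j$ is at least the right side of (1), and that $m_j\le\gamma M(r_j)$. Then

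$$W\le\gamma\theta^4\,\frac kc\,N^*.$$

*Proof.* The quantity $d_j-b_jn_j$ equals $\varepsilon$ plus $\lambda$ times the expected gain. Thus

$$d_j-b_jn_j\ge J(r_j)-\frac{\varepsilon}{2k}\ge cJ(r_j).$$

With $u_j=1/b_j$ and $v_j=cu_jJ(r_j)$, this says that $n_j\le u_jd_j-v_j$. Both sides tend to $0$ as $j\to\infty$. Let

$$S_i=\sum_{j>i}\frac{n_{j-1}-n_j}{d_jd_{j-1}}.$$

The weights $1/(d_jd_{j-1})$ are bounded and nondecreasing. By summation by parts, replacing each $n_j$ by $u_jd_j-v_j$ can only increase $S_i$. Hence

$$\begin{aligned}
S_i&\le\sum_{j>i}\left(\frac{u_{j-1}}{d_j}-\frac{u_j}{d_{j-1}}-\frac{v_{j-1}-v_j}{d_jd_{j-1}}\right)\\
&\le\sum_{j>i}\left(\frac{u_{j-2}-u_j}{d_{j-1}}-\frac{v_{j-1}-v_j}{d_{j-1}^2}\right)
\le\sum_{j>i}\frac{(u_{j-2}-u_j)^2}{4(v_{j-1}-v_j)}.
\end{aligned}$$

The second step shifts the index in the first term and uses $d_j\le d_{j-1}$ and $v_j<v_{j-1}$. The third maximizes a quadratic in $1/d_{j-1}$. Next, using (5) for the second identity,

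$$u_{j-2}-u_j=(1+\theta)k\int_{r_{j-1}}^{r_j}\frac{dr}{r^2},\qquad v_{j-1}-v_j=ck\int_{r_{j-1}}^{r_j}\frac{D(r)}{r^2}\,dr.$$

The Cauchy–Schwarz inequality gives

$$S_i\le\frac{\theta^2k}c\int_{r_i}^\infty\frac{dr}{r^2D(r)}.$$

Finally, $M(r_j)=\sum_{i<j}(M(r_{i+1})-M(r_i))$, so

$$W\le\frac\gamma2\sum_i\big(M(r_{i+1})-M(r_i)\big)S_i\le\frac{\gamma\theta^2k}{c}\int_0^\infty\frac{M(\theta r)}{2r^2D(r)}\,dr.$$

Since $M(\theta r)\le\theta^2M(r)$, the claim follows from (4). ∎

### 4.3 The Upper Bound

Let $k=K_g(\rho)$ and take $\tau_j=\sigma_{b_j}$. Comparison with the rules $0$ and $\infty$ gives $\mathbf E\min(X,\tau_j)\le b_j$ and $\Pr(X>\tau_j)\le\mathbf E X/b_j$. Hence the final level is finite, and $d_j\to1$ as $j\to-\infty$. By (3), Lemma 5 applies with $\gamma=1+2/k+2/k^2$.

To bound $R$, let $a_j\in[0,\infty]$ be the least solution of $J(a_j)=d_j$. The constant rule $a_j$ pays the same expected rent as $\tau_j$. Optimality of $\tau_j$ therefore gives $\Pr(X>\tau_j)\le\Pr(X>a_j)$, and so

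$$\mathbf E[X\mathbf 1\{X>\tau_j\}]\le\mathbf E[X\mathbf 1\{X>a_j\}].$$

By telescoping,

$$R=\rho+\sum_j\left(\frac1{d_j}-\frac1{d_{j-1}}\right)\lambda\mathbf E[X\mathbf 1\{X>\tau_j\}].$$

Replacing $\tau_j$ by $a_j$ and telescoping again gives $R\le\lambda\mathbf E[X/J(X)]$. On the other hand, (4), (5), and Cauchy–Schwarz give

$$N^*\ge\lambda\mathbf E\int_X^\infty\frac{X^2\,dr}{2r^2D(r)}\ge\lambda\mathbf E\left[\frac X{2J(X)}\right].$$

Thus $R\le2N^*$. Letting $\theta\downarrow1$ and using $1/c\le1+1/k$, we obtain

$$\mathcal P_g(\rho)\le\left(k+2+\frac2k\right)\left(1+\frac1k\right)+2\le k+11.$$

### 4.4 The Lower Bound

A distribution that violates (1) need not itself be hard for the queue. We show that it contains a part from which a hard distribution can be built.

**Lemma 6.** Suppose $k\ge2$ is not sufficient. Choose $F$ and $b$ violating (1), and choose the unit of time so that $b=1$. Let $\mu$ be the restriction of $F$ to $(0,k-1]$, and let $w=\Pr(k-1<X<k)$. Then:

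1. $w>\varepsilon\mathbf E X/(2k)$.
2. Every rule has total gain at most $w$ under $\mu$, at price $1$.
3. $\mu((a,\infty))\ge w(e^{k-2-a}-1)$ for $0\le a\le k-2$.
4. $\varepsilon\le2ke^{2-k}$.

*Proof.* Given a rule $\tau$, consider $\min(\tau,k-1)$. It has the same gain as $\tau$ when $X\le k-1$, and gain at least $X-k$ otherwise. If $\Gamma$ is the total gain of $\tau$ under $\mu$, then

$$\Gamma+\mathbf E(X-k)^+-w\le G(1)<\mathbf E(X-k)^+-\frac{\varepsilon}{2k}\mathbf E X.$$

This proves part 2. Taking $\tau=\infty$ proves part 1.

A constant rule $a\le k-1$ gains at least $X-k$ when $X\ge k$. Since $G(1)<\mathbf E(X-k)^+$, its expected gain on $\{X<k\}$ is negative. Therefore $I(a)=\mathbf E[(X-a)\mathbf 1\{a<X<k\}]$ satisfies

$$I(a)\le\Pr(a<X<k).$$

The right side equals $-I'(a)$ almost everywhere, so $e^aI(a)$ is nonincreasing on $[0,k-1]$. As $I(k-2)\ge w$, we get

$$\Pr(a<X<k)\ge I(a)\ge we^{k-2-a}\qquad(0\le a\le k-2).$$

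Subtracting $w$ proves part 3. Part 4 follows from $we^{k-2}\le I(0)\le\mathbf E X$ and part 1. ∎

**Lemma 7.** If $X\le k$ almost surely, then every policy satisfies

$$N_\pi\ge\frac{\lambda\mathbf E X^2}{2(\varepsilon+\lambda G(1))}-k.$$

*Proof.* Consider an unfinished job with prediction $y$ and age $a$. Given the scheduler's observations, its size has the law of $X$ given $Y=y$ and $X>a$. Write $\mathbf E'$ for expectation under this law, and set

$$\phi(b)=\inf_{t\ge a}\mathbf E'\big[\min(X,t)-a+b\mathbf 1\{X>t\}\big].$$

This function is concave, with $0\le\phi(b)\le b$. At each point of differentiability,

$$\mathbf E'(Z_b-a)^+\le\phi(b)-b\phi'(b).$$

Indeed, if $\sigma_b(y)>a$, then $\sigma_b(y)$ attains the infimum and equality holds. Otherwise the left side is zero, and the right side is nonnegative by concavity. Consequently

$$\int_1^\infty\mathbf E'(Z_b-a)^+\,\frac{db}{b^2}\le\phi(1)\le1.$$

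Let $U_b(t)$ be the sum of $(Z_b-\text{age})^+$ over the jobs present at time $t$. By the last inequality, the expected number of jobs at time $t$ is at least $\int_1^\infty\mathbf E U_b(t)\,db/b^2$.

The process $U_b$ jumps by $Z_b$ at arrivals and decreases at rate at most $1$. It therefore dominates the workload of an M/G/1 queue with sizes $Z_b$. Put $d(b)=1-\lambda\mathbf E Z_b$. The Pollaczek–Khinchine formula and Fatou's lemma give

$$N_\pi\ge\int_1^\infty\frac{\lambda\mathbf E Z_b^2}{2d(b)}\frac{db}{b^2}\ge\frac{\lambda\mathbf E X^2}2\int_1^\infty\frac{db}{b^2d(b)}-k.$$

The last step uses $X^2-Z_b^2\le2k(X-Z_b)$ and $\lambda\mathbf E(X-Z_b)\le d(b)$.

The function $G$ is convex and nonnegative, and $d(b)=\varepsilon+\lambda(G(b)-bG'(b))$ almost everywhere. Hence $\int_1^\infty d(b)\,db/b^2\le\varepsilon+\lambda G(1)$. Jensen's inequality for the probability measure $db/b^2$ completes the proof. ∎

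We can now finish the proof of Theorem 3. There is nothing to prove if $K_g(\rho)\le20$. Otherwise take $20\le k<K_g(\rho)$ and apply Lemma 6. Part 4 gives $k^2\varepsilon<10^{-3}$.

Build a queue in which job sizes arrive with intensity measure $\frac{\varepsilon}{4kw}\mu$, together with enough jobs of size $1$ to bring the load to $\rho$. Predictions are generated by $g$. By part 1, the first stream has load below $1/2$, so the added jobs have rate at least $1/3$. From here on, all notation refers to this queue. Put

$$V=\frac{\lambda\mathbf E X^2}{2\varepsilon}\ge\frac1{6\varepsilon}.$$

At price $1$, no rule has positive gain on a job of size $1$. Part 2 thus gives $\lambda G(1)\le\varepsilon/(4k)$. By Lemma 7, every policy has

$$N_\pi\ge V\left(1-\frac1{4k}-6k\varepsilon\right)\ge V\left(1-\frac1k\right).$$

For SRPT, let $a=k-2\ge18$ and split the integral (4) into three ranges.

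- For $r<1$ we have $D(r)\ge1/3$. The contribution is at most $3\le18\varepsilon V$.
- For $r>a$ we have $D(r)\ge\varepsilon$. The contribution is at most $V/a$.
- For $1\le r\le a$, part 3 gives $D(r)\ge\varepsilon+\frac{\varepsilon r}{4k}(e^{a-r}-1)\ge\frac{\varepsilon r}{4k}e^{a-r}$. The contribution is at most $4kV\int_1^ae^{r-a}r^{-3}dr\le8kV/a^3$.

For the last integral, note that $e^rr^{-3}$ is at most $3/2$ times its derivative when $r\ge9$, and that $\int_1^9e^rr^{-3}dr\le90\le e^aa^{-3}/2$.

Adding the three contributions gives $N^*\le(V/a)(1+10/a)$. Hence $N_\pi/N^*\ge a-11=k-13$ for every policy. Letting $k\uparrow K_g(\rho)$ completes the proof of Theorem 3. ∎

## 5. Results for Specific Predictors

### 5.1 Predictions That Are Only Sometimes Accurate

The two-sided error bound assumed in [2] can be weakened considerably. Large overestimates should be rare, but most predictions may be arbitrarily severe underestimates.

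**Corollary 8.** Let $\alpha\ge\beta>0$, $0<p\le1$, and $k=\alpha/\beta+\ln(1/p)+2$. Suppose that for every $x$,

$$\Pr(Y\ge\beta x\mid X=x)\ge p,\qquad\Pr(Y>\alpha x\mid X=x)\le\frac{\varepsilon}{2k^2}.$$

Then $\mathcal P_g(\rho)\le\alpha/\beta+\ln(1/p)+13$.

*Proof.* The hypotheses are invariant under scaling, so we check (2) with $b=1$. Let $\delta=\beta/\alpha$ and $a_0=\alpha/\beta+2$. Flag a job if $Y>\alpha(1+\delta)$. For a flagged job, take $\tau$ uniform on $[0,\delta]$. Otherwise take $\tau\in[a_0,k]$ with $\Pr(\tau\le a)=pe^{a-a_0}$.

If $x\le1+\delta$, the probability of buying is at most $\frac{\varepsilon}{2k^2}\cdot\frac x\delta\le\frac{\varepsilon x}{2k}$, and a purchase loses at most $1$. If $1+\delta<x\le a_0$, the gain is nonnegative.

If $x>a_0$, the job is flagged with probability at least $p$, and then the gain is at least $x-2\ge(x-k)^++1$. If it is not flagged, the expected gain is exactly $(x-k)^+-p$. So (2) holds in all cases, and Theorem 3 applies. ∎

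The uniform predictions of [1] satisfy the hypotheses with $\alpha=2$, $\beta=1$, and $p=1/2$. This gives the first row of the table.

### 5.2 Exponential Predictions

We turn to the running example of [1], now with an arbitrary service distribution.

**Theorem 9.** If $Y$ is exponential with mean $x$ given $X=x$, then at every load

$$\sqrt{2L}-33\le\mathcal P_g(\rho)\le\sqrt{2L}+12.$$

A deterministic policy that depends only on $\rho$ satisfies the upper bound. In contrast, SPJF, PSPJF, and SPRPT each have worst-case ratio $\Omega(L)$ to SRPT as $\rho\to1$.

We use the following observation here and in Appendix B. Let $z\ge1$ and $0\le\delta<1$. Suppose $\Pr(\tau<a)$ is constant for $a\in(\delta,1]$, and is at least $e^{a-z}\Pr(\tau<z)$ for $a\in[1,z]$. Then

$$\mathbf E(z-\tau)^+=\int_0^z\Pr(\tau<a)\,da\ge(1-\delta)\Pr(\tau<z). \tag{7}$$

*Proof of Theorem 9.* The lower bound on $\mathcal P_g(\rho)$ is proved in Appendix A.

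*The policy.* Let $k=\sqrt{2L}+2$ and $t_1=(k^2-1)/2$. Then $t_1=L+2k-5/2\ge L+\ln(2k)$. Define

$$\tau(y)=\begin{cases}\sqrt{k^2-2y},&y\le t_1,\\0,&y>t_1.\end{cases}$$

Use the priority system of Section 4.2 with $\theta^4=1+1/(k+1)$ and $\tau_j(y)=b_j\tau(y/b_j)$. These rules increase from $0$ to $\infty$ with $j$. Up to rounding to powers of $\theta$, the policy serves the job whose prediction $y$ and age $a$ minimize

$$\max\left\{\frac{2y}{k^2-1},\ \frac{y+\sqrt{y^2+k^2a^2}}{k^2}\right\}.$$

*The term $W$.* For $0<a\le k$,

$$\Pr(\tau<a\mid X=x)=\exp\left(-\frac{k^2-\max(a,1)^2}{2x}\right).$$

For $x\ge1$, observation (7) applies with $z=\min(x,k)$ and $\delta=0$. Since $\tau<k$ almost surely, the expected gain at price $1$ is at least $(x-k)^+$. For $x<1$, the probability of buying is $e^{-t_1/x}\le xe^{-t_1}\le\varepsilon x/(2k)$.

Thus (2) holds at price $1$, and by scaling at every price. As $\tau_j\le r_j$, Lemma 5 applies with $\gamma=1$ and gives $W\le(k+2)N^*$.

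*The term $R$.* We have $\Pr(\tau<x\mid X=x)\le x/k$ for all $x$. For $x<1$ this was just shown, and for $1\le x\le k$ it follows from

$$\frac{k^2-x^2}{2x}=k\sinh\ln\frac kx\ge\ln\frac kx.$$

By scaling, $\Pr(r_{\ell-1}\ge r\mid X=x)\le x/r$. So $r_{\ell-1}$ is stochastically dominated by a variable with density $x/r^2$ on $(x,\infty)$. Also $d_j\ge J(r_j)\ge D(2r_j)/2$. Therefore

$$R\le\lambda\mathbf E\int_X^\infty\frac{2X^2\,dr}{r^2D(2r)}\le\int_0^\infty\frac{2M(2r)}{r^2D(2r)}\,dr=8N^*.$$

The ratio is at most $k+10=\sqrt{2L}+12$.

*The policies of [1].* Let sizes $x>1$ arrive with intensity $\varepsilon L^2x^{-4}dx$, and add jobs of size $1$ to bring the load to $\rho$. As $\rho\to1$, the rate of unit jobs and $\lambda\mathbf E X^2$ both tend to $1$. For $r\ge1$ we have $D(r)=\varepsilon(1+L^2/(2r^2))$, so (4) gives $N^*=O(1/(\varepsilon L))$.

Call a job *low* if $Y\le L$ and *high* otherwise. One minus the load of low jobs is at most

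$$\varepsilon+e^{-L}+\varepsilon L^2\int_0^\infty x^{-3}e^{-L/x}dx=3\varepsilon.$$

Under all three policies, a high job cannot start while a low job is present. The low work it finds is at least the workload of a queue serving only low jobs, whose mean is at least $(1-o(1))/(6\varepsilon)$. It must wait out the busy period of low jobs that this work generates, so its mean wait is at least $(1-o(1))/(18\varepsilon^2)$. High jobs arrive at rate at least $(1-o(1))\varepsilon$. Hence $N_\pi=\Omega(1/\varepsilon)=\Omega(L)\,N^*$. ∎

### 5.3 General Multiplicative Errors

Let $Y=\xi X$, with $\xi>0$ independent of $X$. Assume that $\xi$ has a density $f$ that is continuous and positive on an open interval and zero elsewhere. Assume also that $h(t)=tf(t)/\Pr(\xi>t)$ is nondecreasing on that interval, which says that $\ln\xi$ has a nondecreasing hazard rate. Uniform, gamma, Weibull, and lognormal errors all qualify.

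For $v>0$, define $q(v)$ by $\Pr(\xi>q(v))=e^{-v}$, and put $H(v)=h(q(v))$. Consider

$$u(1)=L,\qquad u'(x)=-1-\frac{H(u(x))}x. \tag{8}$$

Since $H$ is continuous and nondecreasing, there is a unique solution for $x\ge1$ until it reaches zero. Let $\kappa\in(1,1+L]$ be the point where it does.

**Theorem 10.** For every such $\xi$ and every load, $|\mathcal P_g(\rho)-\kappa|\le3\ln\kappa+25$.

The proof is in Appendix B. For Weibull errors of shape $\omega$ we have $H(v)=\omega v$, and (8) gives

$$\kappa=(1+(\omega+1)L)^{1/(\omega+1)}.$$

For lognormal errors, $H(v)=O(1+\sqrt v)$. Integrating (8) gives $L\le\kappa+H(L)\ln(1+L)$, so $\kappa=(1+o(1))L$. Thus lognormal errors of any fixed positive variance leave a worst-case price of the same order as having no predictions [7].

## 6. Conclusion

For any predictor, the optimal price of misprediction in the M/G/1 queue equals the value of a one-job problem, up to an additive constant. Unbounded errors can leave the price far below the logarithmic cost of having no predictions. The exponential example shows that achieving this may require going beyond the usual size-based policies, for instance by lowering a job's priority as it ages.

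We have not optimized the additive constants. When $K_g(\rho)$ is small, Theorem 3 determines the price only up to a constant factor, so it does not replace the guarantees of [2] for nearly exact predictions. The policy in Theorem 3 uses the service distribution, and the explicit policy in Theorem 9 still uses the load. It would be interesting to find equally simple policies that need neither.

## Appendix A. The Lower Bound for Exponential Predictions

Let $m=\sqrt{2L}-2$. We may assume $m\ge22$, since otherwise the bound is trivial. We show that no $k\le m-11$ is sufficient. Theorem 3 then gives $\mathcal P_g(\rho)\ge\sqrt{2L}-33$.

Let $x_0=1-1/m$. Let $\mu$ have density $x\exp((m^2-x^2)/(2x))$ on $[x_0,m]$, plus an atom at $x_0$ whose mass is $2m$ times the density there. The continuous part has joint density

$$p_y(x)=\exp\left(-\frac x2+\frac{m^2-2y}{2x}\right),$$

and the atom has density $2m\,p_y(x_0)$ in $y$. Take $b=1$. Let $\Gamma_y(a)$ be the gain from buying at time $a$, integrated over $x$ with these weights. Then $G(1)\le\int\sup_a\Gamma_y(a)\,dy$.

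The atom never gives positive gain. So the range $y\ge m^2/2$ contributes at most

$$\int_{x_0}^m x\int_{m^2/2}^\infty p_y(x)\,dy\,dx\le\int_0^\infty x^2e^{-x/2}dx=16.$$

Now let $y<m^2/2$, and write $z=\sqrt{m^2-2y}$ and $p=p_y$. Since $p'\le-p/2$, we have $\int_{x_0}^mp\le2p(x_0)$. For $a<x_0$, the atom contributes at most $-2p(x_0)$, so $\Gamma_y(a)\le\Gamma_y(x_0)$. For $x_0\le a\le m$, integration by parts gives

$$\Gamma_y(a)\le\int_a^m(x-a)(p+p')\,dx,\qquad p+p'=\frac{x^2-z^2}{2x^2}\exp\left(-\frac{x^2-z^2}{2x}\right).$$

For $x>z$ we have $p+p'\le(x-z)e^{-(x-z)/2}/z$. For $x<z$ we have $p+p'\le-(z-x)/z$. With $s=(z-a)^+$, it follows that

$$z\,\Gamma_y(a)\le\int_0^\infty(t+s)te^{-t/2}dt-\int_0^s(s-t)t\,dt=16+4s-\frac{s^3}6\le24.$$

Since $|dy|=z\,dz$ and $0<z<m$, we conclude that $G(1)\le24m+16$.

On $[m-11,m]$ the density of $\mu$ is at least $m/2$. Hence $\int(x-k)^+d\mu\ge30m$ for $k\le m-11$. Finally,

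$$\int x\,d\mu\le m^3e^{m^2/2+m}\le e^{(m+2)^2/2}=1/\varepsilon.$$

The right side of (1) is therefore at least $30m-1>24m+16$, so (1) fails. ∎

## Appendix B. Proof of Theorem 10

Write $\psi(t)=-\ln\Pr(\xi>t)$. Then $\psi'(t)=h(t)/t$ almost everywhere, where $h=0$ below the support, and $(\ln q)'=1/H$. For a solution $u$ of (8), put $t(a)=a\,q(u(a))$. Then

$$(\ln t)'(a)=-\frac1{H(u(a))}<0.$$

**Upper bound.** Solve (8) with $L'=L+3\ln(8\kappa)$ in place of $L$. Call the solution $u$ and its zero $k$. Since $H$ is nondecreasing, the gap between two solutions cannot grow. Together with $u'\le-1$, this gives

$$k\le\kappa+3\ln(8\kappa)\le8\kappa.$$

Let $\delta=1/(8\kappa)$. If $Y>t(1)$, take $\tau$ uniform on $[0,\delta]$. Otherwise take $\tau=\inf\{a\in[1,k):Y>t(a)\}$, or $\tau=k$ if this set is empty. For $1\le a<k$,

$$\Pr(\tau<a\mid X=x)=e^{-\psi(t(a)/x)}.$$

When $a\le x$, the logarithmic derivative of this expression in $a$ is $h(t(a)/x)/H(u(a))\le1$. When $x\ge k$, the expression is at least $e^{-u(a)}$, which tends to $1$ as $a\uparrow k$. So for $x\ge1$, observation (7) with $z=\min(x,k)$ shows that the expected gain at price $1-\delta$ is at least $(x-k)^+$.

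For $x<1$, the probability of buying is at most

$$\frac{xe^{-L'}}\delta=\frac{\varepsilon x}{64\kappa^2}\le\frac{\varepsilon x}{2(k+2)}.$$

Since $(k+2)(1-\delta)\ge k$, condition (2) holds at price $1-\delta$ with $k+2$ in place of $k$. By scaling it holds at every price. Thus $K_g(\rho)\le\kappa+3\ln(8\kappa)+2$.

**Lower bound.** Now let $u$ solve (8) with $u(1)=L$. Let $\mu$ have density $e^{u(x)}$ on $[1,\kappa)$ and an atom of mass $\kappa e^L$ at $1$. Take $b=1+1/\kappa$.

On the set $\{y>t(x)\}$, the continuous part has mass $\int_1^\kappa e^{u(x)}e^{-u(x)}dx\le\kappa$. The atom never gives positive gain. So this set contributes at most $\kappa^2$ to the gain of any rule.

On the complement, fix $y\le t(1)$. The sizes $x$ with $y\le t(x)$ form an interval starting at $1$, on which the joint density is

$$p(x)=e^{u(x)-\psi(y/x)}\,h(y/x)/y.$$

Extend $p$ by zero to the right. The function $e^xp(x)$ is nonincreasing, because $h(y/x)$ is nonincreasing in $x$ and

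$$\frac d{dx}\big(x+u(x)-\psi(y/x)\big)=\frac{h(y/x)-H(u(x))}x\le0.$$

Buying at a time $a\ge1$ therefore gains at most

$$\int_a^\infty(x-a-1)p(x)\,dx\le e^{a+1}p(a+1)\int_a^\infty(x-a-1)e^{-x}dx=0.$$

Buying at a time $a<1$ gains at most $\int_1^\infty(x-1)p(x)\,dx\le p(1)$ from the continuous part. It loses at least $(b-1)\kappa\,p(1)=p(1)$ on the atom. Hence $G(b)\le\kappa^2$.

From (8), $\kappa-x\le u(x)\le L+1-x$. In particular $\varepsilon\int x\,d\mu\le\kappa+2$. For $1\le k\le\kappa-2\ln\kappa-5$ we have $kb\le k+1$, and so

$$\int(x-kb)^+d\mu\ge\int_{k+2}^{k+3}e^{\kappa-x}dx\ge e^2\kappa^2>\kappa^2+\kappa+2.$$

No such $k$ is sufficient, so $K_g(\rho)\ge\kappa-2\ln\kappa-5$. Theorem 3 and the two bounds on $K_g(\rho)$ give Theorem 10. ∎
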